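\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:monoidal}}
\newtheorem*{corA}{Corollary \ref{cor:classical}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\oper}{\mathit{Oper}}
\newcommand{\soper}{\mathit{sOper}}
\newcommand{\dset}{\mathit{dSet}}
\newcommand{\Op}{\mathit{Op}_\infty}
\newcommand{\Alg}{\mathit{Alg}}
\newcommand{\Map}{\mathit{Map}}
\newcommand{\Fun}{\mathit{Fun}}
\newcommand{\hnerf}{\mathit{hcN}_d}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
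\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}

\title{Dendroidal sets and tensor products of simplicial operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cisinski and Moerdijk showed that simplicial operads and dendroidal sets are
Quillen equivalent. We prove that their equivalence respects tensor products:
the strict Boardman--Vogt tensor product of two cofibrant simplicial operads is
their tensor product as $\infty$-operads, provided that the spaces of constants
of one of them are all empty or contractible. For open operads, and for unital
operads, we obtain equivalences of symmetric monoidal $\infty$-categories.
Examples show that a hypothesis on the constants is needed. For operads with one
colour, we identify the homotopy type of every finite tensor product of cofibrant
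operads, which extends the additivity theorem of Fiedorowicz and Vogt from
$E_k$-operads to arbitrary operads.
\end{abstract}
\maketitle

\section*{Introduction}

The homotopy theory of (coloured, symmetric) operads has a strict model, the
category $\soper$ of simplicial operads, and several weak ones, such as the
category $\dset$ of dendroidal sets. The main theorem of Cisinski and Moerdijk
\cite[Theorem 8.15]{CM3} connects the two: the homotopy coherent nerve and its
left adjoint form a Quillen equivalence
\begin{equation}\tag{I}\label{eq:CM}
W_!:\dset\rightleftarrows\soper:\hnerf\, .
\end{equation}
Thus both categories present the same $\infty$-category $\Op$.
The purpose of this paper is to make this comparison multiplicative.

Simplicial operads have a tensor product $P\otimes Q$, due to Boardman and Vogt
\cite{BV}, whose algebras carry a $P$-structure and a $Q$-structure which
interchange strictly. The $\infty$-category $\Op$ has a tensor product
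$P\lot Q$, due to Lurie \cite{HA}, for which the two structures interchange up
to coherent homotopy. Among the weak models, tensor products are by now well
understood. After the comparisons of \cite{HHM,Ba,CHH}, Hinich and Moerdijk
\cite{HM} proved that the dendroidal model and Lurie's model are equivalent as
symmetric monoidal $\infty$-categories, and Barkan and Steinebrunner \cite{BS}
gave another construction of $\lot$. These results do not cover the strict
tensor product of simplicial operads. It preserves neither weak equivalences nor
cofibrant objects, so that the theory of monoidal model categories does not
apply to it, and computing it involves a word problem; see \cite{Mo} for a
discussion.

The strongest earlier results that we know of concern two families of operads.
The first is that of little cubes and their variants \cite{Du,BaM,Sz}. Here
Fiedorowicz and Vogt \cite{FV} proved that the tensor product of a cofibrant
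$E_k$-operad and a cofibrant $E_l$-operad is an $E_{k+l}$-operad, and left open
the relation between $\otimes$ and $\lot$. The second is that of free operads
with one colour and generators of arity at least two, for which Bremner and
Dotsenko \cite{BD} solved the word problem.

There is a natural comparison map (\ref{par:theta})
\begin{equation}\tag{II}
\theta:P_1\lot\cdots\lot P_n\longrightarrow P_1\otimes\cdots\otimes P_n\, ,
\end{equation}
and we shall see that, for cofibrant operads, only the operations of arity zero
can prevent it from being an equivalence. We call these operations
\emph{constants}. An operad is \emph{open} if it has no constants, \emph{unital}
if the space of constants of each colour is contractible, and \emph{subunital}
if each of these spaces is empty or contractible.

\begin{thmA}
Let $P_1,\ldots,P_n$ be cofibrant simplicial operads. The map $\theta$ is an
equivalence in each of the following cases:
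\begin{itemize}
\item[(a)] $n=2$ and one of the two operads is subunital;
\item[(b)] all the $P_i$, with at most one exception, are open;
\item[(c)] one of the $P_i$ is unital, and another has a constant of each colour.
\end{itemize}
\end{thmA}

In terms of \eqref{eq:CM}, this says that $W_!$ carries derived tensor products
to strict ones. For example, if $X$ and $Y$ are open normal dendroidal sets,
then $W_!(X\otimes Y)$ and $W_!(X)\otimes W_!(Y)$ are weakly equivalent
(Cor.~\ref{cor:dendroidal}). The hypothesis on the constants in (a) cannot be
removed (Example \ref{ex:two}), and $\theta$ may fail to be an equivalence for
three subunital operads (Example \ref{ex:three}).

Since (b) and (c) allow any number of factors, they also account for the higher
coherences of the tensor product.

\begin{thmB}
There are full subcategories $\cF_o$ and $\cF_r$ of $\soper$ which are symmetric
monoidal under the strict tensor product, and in which this product preserves
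weak equivalences. The homotopy coherent nerve induces symmetric monoidal
equivalences from their localizations to the $\infty$-categories of open and of
unital $\infty$-operads, respectively.
\end{thmB}

For operads with one colour the answer is complete. Let $E_0$ be the operad of
pointed objects, so that $E_0\lot R$ is the universal unital $\infty$-operad
under $R$.

\begin{corA}
Let $P_1,\ldots,P_n$ be cofibrant simplicial operads with one colour. Then
$P_1\otimes\cdots\otimes P_n$ is naturally equivalent to
$P_1\lot\cdots\lot P_n$ if at most one factor has constants, and to
$E_0\lot P_1\lot\cdots\lot P_n$ otherwise.
\end{corA}

The proof starts from the fact that a cofibrant simplicial operad is, up to a
retract, free in each simplicial degree. This reduces (b) and (c) to a statement
about free operads in sets: their derived tensor product has discrete spaces of
operations, as long as at most one of them has constants
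(Theorem \ref{thm:free}). We check this on free algebras. We first give
conditions under which an algebra in sets is free in the homotopical sense, and
then construct algebras satisfying these conditions inside a tensor power of a
vector space. Case (a) needs a further argument, because subunitality is not a
degreewise property.

Section \ref{sec:1} recalls what we need about $\infty$-operads and constructs
$\theta$. Section \ref{sec:2} contains the criterion for freeness, and Section
\ref{sec:3} applies it to free operads. Section \ref{sec:4} treats the cases in
which several factors have constants. In Section \ref{sec:5} we deduce the
theorems above and give the counterexamples. Operads with one colour are the
subject of Section \ref{sec:6}.

\section{The comparison map}\label{sec:1}

\begin{paragr}\label{par:free}
We write $\oper$ for the category of operads in sets, and $\eta$ for the operad
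with one colour and only the identity operation. The category $\soper$ has the
model structure of \cite[Theorem 1.14]{CM3}. Its cofibrations are generated by
$\varnothing\to\eta$ and by the maps
\begin{equation}\label{eq:cells}
C_k[\partial\Delta[m]]\longrightarrow C_k[\Delta[m]]\, ,
\end{equation}
where $C_k[K]$ is the free operad on $k+1$ colours and a simplicial set $K$ of
$k$-ary operations.

A \emph{signature} on a set of colours $C$ is a set $S$ of \emph{generators}
$s$, each with an arity $k\geq 0$, input colours $s(1),\ldots,s(k)$ and an
output colour $s(0)$. It generates a \emph{free} operad $F(S)$. For instance,
$E_0$ is free on one colour and one constant. A simplicial operad $P$ is
\emph{degreewise free} if each $P_m$ is free. The small object argument, applied
to the maps \eqref{eq:cells}, shows that any cofibrant simplicial operad is a
retract of a weakly equivalent degreewise free one.

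The tensor product $P\otimes Q$ of operads with colours $C$ and $D$ has colours
$C\times D$. It is generated by a copy of $P$ for each element of $D$ and a copy
of $Q$ for each element of $C$, subject to the interchange relations
$$p\big(q(x_{11},\ldots,x_{1l}),\ldots,q(x_{k1},\ldots,x_{kl})\big)=
q\big(p(x_{11},\ldots,x_{k1}),\ldots,p(x_{1l},\ldots,x_{kl})\big)$$
for $p$ in $P$ and $q$ in $Q$, of arities $k,l\geq 0$. It is enough to impose
these on generators. For simplicial operads, the tensor product is taken in each
degree.
\end{paragr}

\begin{paragr}\label{par:facts}
We use the language of \cite{HTT}, and write $\cS$ for the $\infty$-category of
spaces. Let $\Op$ be the localization of $\dset$ at its weak equivalences. By
\cite{CM2,HM} we may identify it with Lurie's $\infty$-category of
$\infty$-operads, the nerve of an operad in sets corresponding to its category of
operators. By \eqref{eq:CM}, the derived homotopy coherent nerve
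$$\ell:\soper\longrightarrow\Op$$
is the localization of $\soper$ at its weak equivalences. We usually write $P$
for $\ell(P)$. An $\infty$-operad is \emph{discrete} if its spaces of operations
are equivalent to sets. We shall use the following standard properties of $\lot$.
\begin{itemize}
\item[(O1)] The product $\lot$ is a symmetric monoidal structure with unit
$\eta$, it preserves colimits in each variable, and it corepresents operad
multifunctors; see \cite[2.2.5]{HA} and \cite[2.3]{HM}. Between operads in sets,
multifunctors correspond to maps out of the Boardman--Vogt product. Hence
$\ell$ is lax symmetric monoidal on $\oper$, and there the structure map
$P_1\lot\cdots\lot P_n\to P_1\otimes\cdots\otimes P_n$ is the universal map to a
discrete $\infty$-operad.
\item[(O2)] Let $\cC$ be an $\infty$-category with finite products, and
$\Alg_R(\cC)$ the $\infty$-category of $R$-algebras for its cartesian monoidal
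structure $\cC^\times$. Products of algebras are computed colour by colour, and
there are natural equivalences \cite[2.4.1, 3.2.4]{HA}
\begin{gather*}
\Alg_{R\lot R'}(\cC)\simeq\Alg_R(\Alg_{R'}(\cC))\, ,\\
\Map(K,\Alg_R(\cC))\simeq\Map(R,\Fun(K,\cC)^\times)\, ,
\end{gather*}
where $K$ is any small $\infty$-category.
\item[(O3)] Let $X$ be a set whose elements $x$ are assigned colours $|x|$ of
$R$. The free $R$-algebra in $\cS$ on $X$ has the value
$$\coprod_{k\geq0}\Big(\coprod_{(x_1,\ldots,x_k)\in X^k}
R(|x_1|,\ldots,|x_k|;c)\Big)_{h\Sigma_k}$$
at the colour $c$; see \cite[3.1.3]{HA}. In particular, every space of
operations of $R$ is a summand of a free algebra. The latter also holds for the
strict free algebras over a simplicial operad.
\item[(O4)] The map $R\to E_0\lot R$ is the universal map to a unital
$\infty$-operad \cite[Proposition 2.3.1.9]{HA}. Hence $R\lot R'$ is unital
whenever $R$ is, and the unital $\infty$-operads form a symmetric monoidal
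$\infty$-category with unit $E_0$.
\end{itemize}
Attaching a cell \eqref{eq:cells} to a cofibrant operad gives a pushout in
$\Op$. So the second formula of (O2) describes algebras over a cellular operad
in terms of its cells: a cell of dimension $0$ contributes a map
$M_1\times\cdots\times M_k\to M_0$ in $\cC$, and a cell of dimension $1$
contributes a homotopy between two such maps.
\end{paragr}

\begin{paragr}\label{par:fixed}
Fix a set $C$. The category $\oper_C$ of operads with colours $C$ is a variety
of many-sorted algebras, whose free objects are the $F(S)$. Let $\cO_C$ be the
localization of its category $\soper_C$ of simplicial objects. By
\cite[5.5.8.15, 5.5.9.3]{HTT}, $\cO_C$ is freely generated under sifted colimits
by the full subcategory of the $F(S)$ with $S$ finite, and sifted colimits in
$\cO_C$ are computed on spaces of operations.

The functor $\ell:\cO_C\to\Op$ preserves sifted colimits. Indeed, viewing $C$
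as a sum of copies of $\eta$, the functor $\soper_C\to C/\soper$ is left Quillen,
and the forgetful functor $C/\Op\to\Op$ preserves colimits of weakly
contractible shape.

For a simplicial operad $P$, let $P^{\Delta[m]}$ be obtained by taking cotensors
of the spaces of operations. The maps $P_m\to P^{\Delta[m]}\leftarrow P$ become
equivalences after taking the colimit over $m$, as one sees on spaces of
operations. They give an equivalence
\begin{equation}\label{eq:realization}
\varinjlim_{[m]\in\Delta^{\mathit{op}}}P_m\simeq P
\end{equation}
in $\cO_C$, hence in $\Op$, where it is natural for all maps of $\soper$.
\end{paragr}

\begin{paragr}\label{par:theta}
By \eqref{eq:realization}, the functor $\ell$ is equivalent to the composite
$$\soper\longrightarrow\Fun(\Delta^{\mathit{op}},\oper)\longrightarrow
\Fun(\Delta^{\mathit{op}},\Op)\xrightarrow{\ \varinjlim\ }\Op\, .$$
The first functor is symmetric monoidal, the second is lax symmetric monoidal by
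(O1), and the third is symmetric monoidal because $\Delta^{\mathit{op}}$ is
sifted. Thus $\ell$ is lax symmetric monoidal. Its structure maps are the
\emph{comparison maps}
$$\theta=\theta(P_1,\ldots,P_n):P_1\lot\cdots\lot P_n\longrightarrow
P_1\otimes\cdots\otimes P_n\, .$$
A retract of an equivalence is an equivalence. So, by \ref{par:free}, we may
replace cofibrant operads by degreewise free ones when proving that $\theta$ is
an equivalence.
\end{paragr}

\begin{lemma}\label{lem:criteria}
The map $\theta(P_1,\ldots,P_n)$ is an equivalence under any of these conditions:
\begin{itemize}
\item[(i)] $\theta(P_{1,m},\ldots,P_{n,m})$ is an equivalence for all $m$;
\item[(ii)] $\theta(P_{1,m},P_2,\ldots,P_n)$ is an equivalence for all $m$;
\item[(iii)] its source and its target are discrete.
\end{itemize}
\end{lemma}

\begin{proof}
By construction, $\theta$ is the colimit of the maps in (i). It is also the
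colimit of the maps in (ii), since the diagonal of
$\Delta^{\mathit{op}}\times\Delta^{\mathit{op}}$ is cofinal. The reflection onto
discrete $\infty$-operads preserves colimits and, by (O1), inverts the maps in
(i). It therefore inverts $\theta$, which proves (iii).
\end{proof}

\begin{lemma}\label{lem:sifted}
Let $P$ be an operad in sets. There is a natural transformation $\alpha$ between
two functors $\cO_C\to\Op$ preserving sifted colimits, such that $\theta(P,Q)$
is equivalent to $\alpha_Q$ for every degreewise free $Q$ in $\soper_C$.
\end{lemma}

\begin{proof}
Restrict $Q\mapsto P\otimes Q$ to finitely generated free operads, and let
$\Phi:\cO_C\to\Op$ be its left Kan extension; it preserves sifted colimits. The
functor $P\lot(-)$ preserves them too, so it is also left Kan extended from these
operads. Hence $\theta$ extends to $\alpha:P\lot(-)\to\Phi$. On the full
subcategory $\oper_C$ of $\cO_C$, the universal property of the Kan extensions
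gives a natural map $\beta_Q:\Phi(Q)\to P\otimes Q$ with
$\theta\simeq\beta\alpha$. The source and target of $\beta$ preserve filtered
colimits, so $\beta$ is invertible on all free operads. For degreewise free $Q$
we obtain
$\theta(P,Q)\simeq\varinjlim\theta(P,Q_m)\simeq\varinjlim\alpha_{Q_m}\simeq\alpha_Q$.
\end{proof}

\section{Algebras as presheaves}\label{sec:2}

In this section and the next, we fix signatures $S_1,\ldots,S_n$ on sets
$C_1,\ldots,C_n$, and put $R=F(S_1)\lot\cdots\lot F(S_n)$. The indices
$1,\ldots,n$ are called \emph{directions}.

\begin{paragr}
For a signature $S$ on $C$, let $\cE(S)$ be the category with set of objects
$C\amalg S$ which has, besides the identities, one arrow $\delta_j:s(j)\to s$
for each generator $s$ of arity $k$ and each $0\leq j\leq k$. Put
$\cE=\cE(S_1)\times\cdots\times\cE(S_n)$. The \emph{directions} of an object
$e=(e_1,\ldots,e_n)$ are the $i$ with $e_i\in S_i$, and their number is the
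\emph{dimension} of $e$. The objects of dimension $0$ are the colours of $R$.

If $i$ is a direction of $e$, let $\partial^i_je$ be obtained by replacing $e_i$
by $e_i(j)$. A presheaf of spaces $M$ on $\cE$ has face maps
$\partial^i_j:M(e)\to M(\partial^i_je)$. We call it a \emph{Segal presheaf} if,
whenever $e_i$ is a generator of arity $k$, the map
$$(\partial^i_1,\ldots,\partial^i_k):M(e)\longrightarrow
M(\partial^i_1e)\times\cdots\times M(\partial^i_ke)$$
is an equivalence. A map of presheaves $K\to L$ is a \emph{Segal equivalence} if
$\Map(L,M)\to\Map(K,M)$ is an equivalence for all Segal presheaves $M$.
\end{paragr}

\begin{prop}\label{prop:presheaves}
The $\infty$-category $\Alg_R(\cS)$ is equivalent to that of Segal presheaves on
$\cE$, compatibly with evaluation at the colours.
\end{prop}

\begin{proof}
Let $\cC$ have finite products. By \ref{par:facts}, $\Alg_{F(S)}(\cC)$ is the
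$\infty$-category of families of objects $M(c)$ equipped with a map
$\prod_{j\geq1}M(s(j))\to M(s(0))$ for each $s\in S$. As $\cE(S)$ has no
composable non-identity arrows, this is the $\infty$-category of functors
$M:\cE(S)^{\mathit{op}}\to\cC$ for which the maps
$M(s)\to\prod_{j\geq1}M(s(j))$ are equivalences. The proposition follows by
induction on $n$ from the first formula of (O2).
\end{proof}

\begin{paragr}
Let $\square[e]$ be the presheaf represented by $e$. Removing the identity of $e$
gives a subpresheaf $\partial\square[e]$. If $i$ is a direction of $e$, removing
also the face $\partial^i_0$ of the identity gives the \emph{horn}
$\Lambda^i[e]$. It is generated by the faces $\partial^l_j$ of the identity with
$(l,j)\neq(i,0)$.

Among presheaves of sets, the monomorphisms which are Segal equivalences are
closed under sums, pushouts and transfinite compositions, since these colimits
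are homotopy colimits.
\end{paragr}

\begin{lemma}\label{lem:horn}
The inclusion $\Lambda^i[e]\to\square[e]$ is a Segal equivalence.
\end{lemma}

\begin{proof}
We may assume that $i=1$ and write $e=(s,e')$. Put
$\Lambda[s]=\coprod_{j\geq1}\square[s(j)]\subset\square[s]$, and let $\boxtimes$
denote the external product of presheaves. The map
$$u_K:\Lambda[s]\boxtimes K\longrightarrow\square[s]\boxtimes K$$
is a Segal equivalence for representable $K$ by definition, and so for all $K$
by passage to homotopy colimits. We have
$\Lambda^1[e]=(\Lambda[s]\boxtimes\square[e'])\cup(\square[s]\boxtimes\partial\square[e'])$.
Thus, in the sequence
$\Lambda[s]\boxtimes\square[e']\to\Lambda^1[e]\to\square[e]$, the first map is a
pushout of $u_{\partial\square[e']}$ and the composite is $u_{\square[e']}$.
The second map is therefore a Segal equivalence as well.
\end{proof}

\begin{paragr}\label{par:cells}
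Let $A$ be an algebra in sets over $F(S_1)\otimes\cdots\otimes F(S_n)$. We regard
$A$ as the disjoint union of the sets $A(c)$, so that each element has a colour.
The corresponding Segal presheaf $NA$ is as follows. An element of $NA(e)$,
called a \emph{cell}, is an array of elements of $A$ of the appropriate colours,
with one index for each direction $i$ of $e$, running over the inputs of $e_i$.
(The array is empty if some $e_i$ has arity $0$.) For $j\geq1$, the face
$\partial^i_j$ is the $j$-th slice in direction $i$. The face $\partial^i_0$ is
obtained by applying the operation $e_i$ along that direction. Applying all the
$\partial^i_0$, in any order, gives an element of $A$, the \emph{value} of the
cell.

A cell of dimension $1$ with value $w$ is an expression $w=s(u_1,\ldots,u_k)$
with $s\in S_i$. We call it an \emph{$s$-decomposition} of $w$, or a
\emph{decomposition in direction $i$}. We say that $A$ has \emph{unique
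refinements} if the following holds: for any element $w$, any set $I$ of
directions, and any generators $s_i\in S_i$, $i\in I$, such that $w$ has an
$s_i$-decomposition for each $i$, there is exactly one cell with generators
$(s_i)_{i\in I}$ and value $w$. In particular, an $s$-decomposition is then unique
if it exists.

The proof of the next criterion pairs off cells with faces, in the manner of
Brown's collapsing schemes \cite{Br} and Forman's discrete Morse theory \cite{Fo}.
Tuples of integers are ordered lexicographically.
\end{paragr}

\begin{prop}\label{prop:criterion}
Let $A$ be an algebra with unique refinements, and $X$ a subset of $A$. Suppose
that each $w\notin X$ is assigned a pair $\rho(w)=(h(w),i(w))$, consisting of a
positive integer and a direction, and put $\rho(w)=(0,0)$ for $w\in X$. Assume
that:
\begin{itemize}
\item[(i)] the elements of $X$ have no decomposition;
\item[(ii)] each $w\notin X$ has exactly one decomposition in direction $i(w)$;
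\item[(iii)] for each decomposition $w=t(w_1,\ldots,w_k)$, we have
$\rho(w_j)\leq\rho(w)$ for all $j$, with strict inequality if $t\in S_{i(w)}$.
\end{itemize}
Then $A$ is the free $R$-algebra in spaces on $X$.
\end{prop}

\begin{proof}
View $X$ as a presheaf concentrated in dimension $0$; it is a sum of presheaves
represented by colours. By Proposition \ref{prop:presheaves}, we must show that
$X\to NA$ is a Segal equivalence.

By (i), the only cells with value in $X$ are the elements of $X$. Call a cell
with value $w\notin X$ \emph{upper} if $i(w)$ is one of its directions, and
\emph{lower} otherwise. Condition (ii) and unique refinement show that
$\partial^{i(w)}_0$ is a bijection from the upper cells with value $w$ to the
lower cells with value $w$. Give an upper cell $\sigma$ and its lower partner
the same \emph{level} $(h(w),i(w),\dim\sigma)$, and give the elements of $X$ the
level $(0,0,0)$. The set of levels is well ordered.

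Let $\sigma$ be an upper cell with value $w$, and put $i=i(w)$. We claim that
each face $\partial^l_j\sigma$ with $(l,j)\neq(i,0)$ has smaller level than
$\sigma$. If $j=0$, this face is an upper cell with the same value and smaller
dimension. If $j\geq1$, its value is the entry $w_j$ of a decomposition of $w$ in
direction $l$, obtained by applying to $\sigma$ the faces $\partial^{l'}_0$ with
$l'\neq l$. The claim is clear if $\rho(w_j)<\rho(w)$. Otherwise (iii) gives
$\rho(w_j)=\rho(w)$ and $l\neq i$. Then $i(w_j)=i$ is still a direction of
$\partial^l_j\sigma$, which is therefore an upper cell of smaller dimension.
This proves the claim.

Let $K_{<\lambda}$ and $K_{\leq\lambda}$ consist of the cells of level
$<\lambda$ and $\leq\lambda$, for $\lambda\neq(0,0,0)$. Suppose inductively that
$K_{<\lambda}$ is a subpresheaf of $NA$. By the claim, each upper cell
$\sigma:\square[e]\to NA$ of level $\lambda=(h,i,d)$ sends $\Lambda^i[e]$ into
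$K_{<\lambda}$. The two remaining elements of $\square[e]$ are sent to $\sigma$
and to its partner, and these pairs partition the cells of level $\lambda$.
Hence $K_{\leq\lambda}$ is a subpresheaf, and $K_{<\lambda}\to K_{\leq\lambda}$
is a pushout of a sum of horn inclusions. The result follows from Lemma
\ref{lem:horn}.
\end{proof}

\section{Tensor products of free operads}\label{sec:3}

We now assume that $S_2,\ldots,S_n$ have no generators of arity $0$. Given a set
$X$ with colours in $C_1\times\cdots\times C_n$, we shall construct an algebra to
which Proposition \ref{prop:criterion} applies. The construction is a linear
relative of the axial maps of \cite{FV} and of the subdivided cubes of \cite{BD}:
it records the path leading to each variable, separately in each direction.

\begin{paragr}\label{par:model}
Put $\Gamma=X\amalg S_1\amalg\cdots\amalg S_n$, and let $\kappa$ be an infinite
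cardinal at least as large as that of $\Gamma$. Consider a rational vector space
$$U=\QQ\one\oplus\bigoplus_{g\in\Gamma}U_g\, ,$$
where $\one\neq0$ and each $U_g$ has dimension $\kappa$. For each generator $s$
of arity $k>0$, choose a linear isomorphism $\bar s:U^k\to\QQ\one\oplus U_s$ with
$\bar s(\one,\ldots,\one)=\one$. For each remaining $g\in\Gamma$, choose a non-zero
vector $[g]\in U_g$. Let $V=U^{\otimes n}$. For a vector space $U'$, write
$$V_i(U')=U^{\otimes(i-1)}\otimes U'\otimes U^{\otimes(n-i)}\, .$$

We define an algebra $M$ with $M(c)=V$ for every colour $c$; an element of $M$
thus consists of a colour and a vector. A generator $s\in S_i$ of arity $k>0$
acts by the injective map $V^k=V_i(U^k)\to V$ induced by $\bar s$. A generator
$s\in S_1$ of arity $0$ acts as the vector
$[s]\otimes\one\otimes\cdots\otimes\one$. Two generators of positive arity in
different directions interchange, because they act on different tensor factors.
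A constant in $S_1$ interchanges with $t\in S_l$, $l\geq2$, because
$\bar t(\one,\ldots,\one)=\one$. So $M$ is an algebra over
$F(S_1)\otimes\cdots\otimes F(S_n)$.

We identify $x\in X$ with the element of $M$ with colour $|x|$ and vector
$[x]^{\otimes n}$. An element is \emph{$l$-degenerate} if its vector lies in
$V_l(\QQ\one)$.
\end{paragr}

\begin{lemma}\label{lem:model}
The algebra $M$ has unique refinements. Moreover:
\begin{itemize}
\item[(i)] an element of $X$ has no decomposition and is not $l$-degenerate for
any $l$;
\item[(ii)] an element with two distinct decompositions in direction $i$ is
$i$-degenerate;
\item[(iii)] if $w=s(u_1,\ldots,u_k)$ is $l$-degenerate, so are all the $u_a$.
If in addition $s\in S_l$, then $k>0$ and each $u_a$ has the same vector as $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider generators $s_i\in S_i$, $i\in I$. If they all have positive arity, the
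map sending a cell with these generators to its value is the tensor product of
the maps $\bar s_i$ and of identities. It is injective, and its image is the
intersection of the subspaces $V_i(\QQ\one\oplus U_{s_i})$, as required. If $s_1$
has arity $0$, then for given colours there is exactly one such cell, and its
value is the only element of that colour with an $s_1$-decomposition. Thus $M$
has unique refinements.

The image of any $s\in S_i$ lies in $V_i(\QQ\one)\oplus V_i(U_s)$, whereas
$[x]^{\otimes n}$ is a non-zero vector of $V_i(U_x)$. This gives (i). It also
gives (ii), since distinct decompositions of an element have distinct generators.

For (iii), suppose first that $s\notin S_l$ and $k>0$. The map induced by $s$ on
the quotient $V_l(U/\QQ\one)$ of $V$ is again injective, so the $u_a$ are
$l$-degenerate. Now let $s\in S_l$. Then $k>0$, because
$[s]\otimes\one\otimes\cdots\otimes\one$ is not $1$-degenerate. The vector $v$ of
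$w$ satisfies $s(v,\ldots,v)=v$, and we conclude by the injectivity of $s$.
\end{proof}

\begin{paragr}
Let $A\subset M$ be the subalgebra generated by $X$. It is the union of the sets
$A^{(m)}$, where $A^{(0)}=X$, and $A^{(m+1)}$ consists of $A^{(m)}$ and of the
elements $s(u_1,\ldots,u_k)$ with all $u_a$ in $A^{(m)}$. The \emph{height}
$h(w)$ is the least $m$ with $w\in A^{(m)}$. A decomposition
$w=s(u_1,\ldots,u_k)$ in $A$ is \emph{reducing} if $h(u_a)<h(w)$ for all $a$.
Every $w\in A-X$ has a reducing decomposition. Let $i(w)$ be the least direction
in which it has one, and define $\rho$ as in Proposition \ref{prop:criterion}.
\end{paragr}

\begin{lemma}\label{lem:degenerate}
An $l$-degenerate element of $A$ has no reducing decomposition in direction $l$.
\end{lemma}

\begin{proof}
For $w\in M$ and $y\in C_l$, let $w^y$ have the same vector as $w$, with the
$l$-th coordinate of the colour replaced by $y$. We prove the lemma by induction
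on the height, together with the following assertion: if $w\in A$ is
$l$-degenerate, then $w^y\in A$ and $h(w^y)\leq h(w)$ for all $y$.

By Lemma \ref{lem:model}, $w\notin X$. Let $w=s(u_1,\ldots,u_k)$ be any reducing
decomposition. The $u_a$ are $l$-degenerate, so the induction hypothesis applies
to them. If $s\in S_l$, then $w=u_1^{s(0)}$ by Lemma \ref{lem:model}~(iii), whence
the contradiction $h(w)\leq h(u_1)<h(w)$. So $s\notin S_l$. But then
$w^y=s(u_1^y,\ldots,u_k^y)$ lies in $A$ and has height at most $h(w)$.
\end{proof}

\begin{lemma}\label{lem:closed}
Each $w\in A-X$ has exactly one decomposition in $M$ in direction $i(w)$. For any
decomposition $w=t(w_1,\ldots,w_r)$ in $M$, the $w_j$ belong to $A$ and satisfy
$\rho(w_j)\leq\rho(w)$, with strict inequality if $t\in S_{i(w)}$.
\end{lemma}

\begin{proof}
Let $w=s(u_1,\ldots,u_k)$ be a reducing decomposition in direction $i=i(w)$. By
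Lemma \ref{lem:degenerate}, $w$ is not $i$-degenerate. By Lemma
\ref{lem:model}~(ii), it has no other decomposition in this direction. This
proves the first assertion, and the second when $t\in S_i$.

For $t\notin S_i$ we use induction on $h(w)$. There is a cell of $M$ with
generators $s,t$ and value $w$. It is a possibly empty matrix $(v_{aj})$, and
since $s$-decompositions and $t$-decompositions are unique, we have
$$u_a=t(v_{a1},\ldots,v_{ar})\, ,\qquad w_j=s(v_{1j},\ldots,v_{kj})\, .$$
The $u_a$ are decomposable, so they are not in $X$. By induction, $v_{aj}\in A$
and $h(v_{aj})\leq h(u_a)<h(w)$. Hence $w_j\in A$ and $h(w_j)\leq h(w)$. If these
two heights are equal, the displayed decomposition of $w_j$ is reducing, so that
$i(w_j)\leq i$. In all cases $\rho(w_j)\leq\rho(w)$.
\end{proof}

\begin{thm}\label{thm:free}
Let $P_1,\ldots,P_n$ be free operads in sets, of which at most one has constants.
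Then all free algebras in spaces over $P_1\lot\cdots\lot P_n$ on coloured sets are
discrete, and $\theta(P_1,\ldots,P_n)$ is an equivalence.
\end{thm}

\begin{proof}
We may assume that $P_i=F(S_i)$ as above. Applying Lemma \ref{lem:closed} one
direction at a time, we see that a cell of $M$ with value in $A$ has all its
entries in $A$. So $A$ inherits unique refinements from $M$. Conditions
(i)--(iii) of Proposition \ref{prop:criterion} hold by Lemmas
\ref{lem:model}~(i) and \ref{lem:closed}. Thus the free algebra on $X$ is the
discrete algebra $A$. By (O3), the $\infty$-operad $P_1\lot\cdots\lot P_n$ is
discrete, and Lemma \ref{lem:criteria}~(iii) applies.
\end{proof}

\begin{rem}
Since the homotopy orbits in (O3) are discrete, the symmetric groups act freely
on the operations of $P_1\otimes\cdots\otimes P_n$. For one colour and generators
of arity at least two, this is a result of Bremner and Dotsenko \cite{BD}. The
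generators of their minimal resolution correspond to the objects of $\cE$.
\end{rem}

\section{Adding constants}\label{sec:4}

Theorem \ref{thm:free} fails when two factors have constants. We first show that
the failure disappears after tensoring with $E_0$. The rest of the section deals
with subunital operads.

\begin{paragr}\label{par:reduced}
An operad, in sets or in simplicial sets, is \emph{reduced} if it has exactly one
constant of each colour (in each degree). The map $P\to E_0\otimes P$ is the
universal map to a reduced operad. For a signature $S$, let $S^\circ$ consist of
the generators of positive arity. A map from $F(S^\circ)$ to a unital
$\infty$-operad has a contractible space of extensions to $F(S)$, and a map to a
reduced operad has a unique extension. Therefore
\begin{equation}\label{eq:dropconstants}
E_0\lot F(S^\circ)\simeq E_0\lot F(S)\quad\text{and}\quad
E_0\otimes F(S^\circ)\cong E_0\otimes F(S)\, .
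\end{equation}
\end{paragr}

\begin{prop}\label{prop:unitalization}
For any cofibrant simplicial operads $P_1,\ldots,P_n$, the map
$\theta(E_0,P_1,\ldots,P_n)$ is an equivalence.
\end{prop}

\begin{proof}
By Lemma \ref{lem:criteria}~(i), we may assume that $P_i=F(S_i)$. By
\eqref{eq:dropconstants}, replacing each $S_i$ by $S_i^\circ$ changes neither the
source nor the target of $\theta$. Then $E_0$ is the only factor with constants,
and Theorem \ref{thm:free} applies.
\end{proof}

The following observation goes back to Boardman and Vogt \cite[Lemma 2.23]{BV}.

\begin{lemma}\label{lem:collapse}
If two of the simplicial operads $P_1,\ldots,P_n$ have a constant of each colour,
then $P_1\otimes\cdots\otimes P_n$ is reduced.
\end{lemma}

\begin{proof}
Say these are $P_1$ and $P_2$, and work in a fixed degree. At a colour $c$ of the
tensor product, interchange identifies any constant coming from $P_1$ with any
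constant coming from $P_2$. Let $e_c$ be their common value. An operation coming
from any $P_i$ interchanges with the constants of $P_1$ or with those of $P_2$,
so it sends the elements $e_c$ at its inputs to the one at its output. The same
is then true of all operations. For a constant of colour $c$, this says that it
equals $e_c$.
\end{proof}

\begin{cor}\label{cor:unitalization}
Let $P_1,\ldots,P_n$ be cofibrant, and suppose that two of them have a constant of
each colour. Then $\theta$ is the universal map from $P_1\lot\cdots\lot P_n$ to a
unital $\infty$-operad. In particular, it is an equivalence if and only if its
source is unital.
\end{cor}

\begin{proof}
By Lemma \ref{lem:collapse} and naturality with respect to $\eta\to E_0$, the map
$\theta$ factors as
$$P_1\lot\cdots\lot P_n\to E_0\lot P_1\lot\cdots\lot P_n\to
E_0\otimes P_1\otimes\cdots\otimes P_n\cong P_1\otimes\cdots\otimes P_n\, .$$
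Now apply Proposition \ref{prop:unitalization} and (O4).
\end{proof}

\begin{paragr}
Let $P=F(S)$ be a free operad, possibly with constants. Put
$\cA_\infty=\Alg_P(\cS)$, and let $\cA$ be its full subcategory of algebras in
sets. A \emph{pointed} algebra is an algebra under the terminal algebra $*$. For a
coloured set $Z$, we have in $\cA$ the \emph{free} algebra $P\langle Z\rangle$ and
the \emph{pointed free} algebra $P\langle Z\rangle\amalg *$. The elements of the
first are the terms built from $Z$ and $S$. The elements of the second are defined
inductively: they are the base points (one of each colour), the elements of $Z$,
and the formal expressions $s(b_1,\ldots,b_k)$ in which at least one $b_a$ is not
a base point.
\end{paragr}

\begin{lemma}\label{lem:products}
\begin{itemize}
\item[(i)] Free and pointed free algebras have the same universal properties in
$\cA_\infty$ as in $\cA$.
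\item[(ii)] A finite product of pointed free algebras is pointed free.
\item[(iii)] A finite product of free and pointed free algebras is free if at least
one factor is free.
\end{itemize}
\end{lemma}

\begin{proof}
The pointed objects of $\cA_\infty$ are the algebras over
$E_0\lot P\simeq E_0\lot F(S^\circ)$. So Theorem \ref{thm:free} shows that the free
and pointed free objects of $\cA_\infty$ on a coloured set are discrete. This
proves (i).

Each generator $s$ acts injectively in free and pointed free algebras, hence in
any product $B$ of these. In case (iii), the generator in a decomposition of
$b\in B$ is determined by the coordinate of $b$ in a fixed free factor. So $b$ has
at most one decomposition, and the length of this coordinate, as a term, decreases
when we pass to its entries. By induction, $b$ is the value of a unique term in
the indecomposable elements. Thus $B$ is free on these.

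In case (ii), let $b$ be different from the base point. A coordinate of $b$ which
is not a base point determines the generator, so $b$ has at most one
decomposition. Count the symbols from $S$ in all the coordinates of $b$; this
number decreases when we pass to the entries of the decomposition. Moreover,
$s(b_1,\ldots,b_k)$ is a base point if and only if all the $b_a$ are. It follows in
the same way that $B$ is pointed free on its indecomposable elements other than
the base points.
\end{proof}

\begin{paragr}\label{par:tilde}
Let $T$ be a signature on a set $C$, and let $D\subset C$ be the set of colours at
which $F(T)$ has a constant. Call $t\in T$ \emph{closed} if all its inputs are in
$D$; its output is then in $D$ too. Let $\widetilde F(T)$ be the simplicial operad
obtained from $F(T)$ by freely adjoining a constant $e_y$ for each $y\in D$, and
then, for each closed generator $t$, a $1$-simplex of constants from
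$t(e_{t(1)},\ldots,e_{t(k)})$ to $e_{t(0)}$. It is cofibrant and degreewise free.

We shall compute its free algebras with Ad\'amek's theorem \cite{Ad}, which is
proved for $\infty$-categories in \cite[Section 2]{Go}. Let $G$ be an endofunctor
of an $\infty$-category with an initial object $0$ and sequential colimits, and
suppose that $G$ preserves the latter. The theorem states that the colimit of
$0\to G(0)\to G^2(0)\to\cdots$ is initial among the objects $B$ equipped with a
map $G(B)\to B$.
\end{paragr}

\begin{prop}\label{prop:tilde}
For any free operad $P$, the map $\theta(P,\widetilde F(T))$ is an equivalence.
Moreover, the space of constants of $\widetilde F(T)$ is contractible at each
colour in $D$.
\end{prop}

\begin{proof}
Put $Q=\widetilde F(T)$. By Lemma \ref{lem:criteria}~(iii) and (O3), it suffices
for the first assertion to show that, for any coloured set $X$, both the free
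$P\lot Q$-algebra and the strict free $P\otimes Q$-algebra on $X$ are discrete up
to homotopy. For $y\in C$, let $Y_y\in\cA$ be the free $P$-algebra on those elements
of $X$ whose colour has second coordinate $y$.

Let $\cB$ be one of $\cA$, $\cA_\infty$, or the category $s\cA$ of simplicial
objects in $\cA$. Write $\cB^{(D)}$ for the category, or $\infty$-category, of
families $(B_y)_{y\in C}$ in $\cB$ with $B_y$ pointed for $y\in D$. For $t\in T$,
put $B_t=\prod_{j\geq1}B_{t(j)}$; this is pointed if $t$ is closed. Define an
endofunctor $G$ of $\cB^{(D)}$ by
\begin{equation}\label{eq:G}
G(B)_y=Y_y\ \amalg\coprod_{\substack{t(0)=y\\ t\text{ not closed}}}B_t\ \amalg
\bigvee_{\substack{t(0)=y\\ t\text{ closed}}}B_t\, .
\end{equation}
The last term is the sum in pointed objects. It provides the base point if
$y\in D$, and is omitted otherwise. Finite products commute with sequential
colimits in $\cB$, so $G$ preserves these colimits.

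Take first $\cB=\cA_\infty$. A map $G(B)\to B$ consists of maps $Y_y\to B_y$ and
$t:B_t\to B_{t(0)}$, together with, for closed $t$, a homotopy making $t$ pointed.
By \ref{par:facts}, this is the structure of a $Q$-algebra in $\cA_\infty$
receiving maps from the $Y_y$. Hence the free $P\lot Q$-algebra on $X$ is
$\varinjlim G^m(0)$.

Call a family $B$ \emph{good} if $B_y$ is pointed free for $y\in D$ and free for
$y\notin D$. The initial family is good. If $B$ is good, then by Lemma
\ref{lem:products} the algebra $B_t$ is pointed free for closed $t$, and free for
the other $t$. By part (i) of that lemma, the sums in \eqref{eq:G} are then the same
in $\cA$ and in $\cA_\infty$, and $G(B)$ is good. So all the $G^m(0)$ are good, and
their colimit is discrete.

We turn to the strict algebra. For a simplicial set $K$, let $K\cdot *$ be the
object of $s\cA$ which in degree $m$ is the sum of $K_m$ copies of $*$. For a
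pointed object $B$ of $s\cA$, add a whisker: put $B'=B\amalg_*(\Delta[1]\cdot *)$,
attached at the vertex $0$ and pointed at the vertex $1$. Let $\widetilde G$ be the
endofunctor of $(s\cA)^{(D)}$ obtained by replacing $B_t$ by $B_t'$ in the last
term of \eqref{eq:G}. It preserves sequential colimits, and a map
$\widetilde G(B)\to B$ is the structure of a strict $P\otimes Q$-algebra receiving a
map from $X$. So the strict free algebra on $X$ is $\varinjlim\widetilde G^m(0)$.

Collapsing the whiskers gives a natural map $\widetilde G\to G$. If $B$ is a good
family, constant in the simplicial direction, then $\widetilde G(B)\to G(B)$ is a
simplicial homotopy equivalence in $(s\cA)^{(D)}$. Indeed, for closed $t$ the map
$B_t'\to B_t$ has the form
$$P\langle Z\rangle\amalg(\Delta[1]\cdot *)\longrightarrow P\langle Z\rangle\amalg *\, ,$$
and we may contract all the copies of $\Delta[1]$ onto the vertex $1$ at once. The
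functor $\widetilde G$ is simplicially enriched, being built from products, sums and
pushouts, so it preserves simplicial homotopy equivalences. By induction, the
composite
$$\widetilde G(\widetilde G^m(0))\longrightarrow\widetilde G(G^m(0))\longrightarrow G(G^m(0))$$
is a simplicial homotopy equivalence for every $m$. Sequential colimits are computed
in simplicial sets, where they preserve weak equivalences. So
$\varinjlim\widetilde G^m(0)$ is weakly equivalent to the discrete algebra
$\varinjlim G^m(0)$. This proves the first assertion.

Finally, take $P=\eta$ and $X=\varnothing$. The strict free algebra then consists of
the spaces of constants of $Q$. The initial family $0$ is a point at the colours in
$D$ and empty elsewhere, and $G(0)=0$. This proves the second assertion.
\end{proof}

\begin{prop}\label{prop:subunital}
If $P$ and $Q$ are cofibrant simplicial operads and $Q$ is subunital, then
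$\theta(P,Q)$ is an equivalence.
\end{prop}

\begin{proof}
We may assume that both are degreewise free and then, by Lemma
\ref{lem:criteria}~(ii), that $P$ is a free operad in sets. Let $C$ be the set of
colours of $Q$, and $D$ the set of those at which it has constants. Let
$\cO_C^D\subset\cO_C$ consist of the operads whose spaces of constants at the colours
in $D$ are contractible. This subcategory is closed under sifted colimits. It has a
reflection $\lambda$, since it consists of the local objects for the maps from the
initial object to the free operads on one constant of colour $y\in D$.

Write $Q_m=F(T_m)$. This operad has constants exactly at the colours in $D$. By
Proposition \ref{prop:tilde}, $\widetilde F(T_m)$ belongs to $\cO_C^D$. It is obtained
from $Q_m$ by attaching cells of constants with colours in $D$, so a map from $Q_m$
to an object of $\cO^D_C$ has a contractible space of extensions to it. In other
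words, $\lambda(Q_m)\simeq\widetilde F(T_m)$. From \eqref{eq:realization} we get
$$Q\simeq\lambda(Q)\simeq\varinjlim_m\lambda(Q_m)\, ,$$
where the colimit may be taken in $\cO_C$. The transformation $\alpha$ of Lemma
\ref{lem:sifted} is an equivalence at each $\lambda(Q_m)$, by Proposition
\ref{prop:tilde}. Hence so is $\alpha_Q\simeq\theta(P,Q)$.
\end{proof}

\section{Monoidal strictification}\label{sec:5}

\begin{thm}\label{thm:main}
Let $P_1,\ldots,P_n$ be cofibrant simplicial operads. The comparison map
$\theta:P_1\lot\cdots\lot P_n\to P_1\otimes\cdots\otimes P_n$ is an equivalence in
each of the following cases:
\begin{itemize}
\item[(a)] $n=2$ and one of the two operads is subunital;
\item[(b)] all the $P_i$, with at most one exception, are open;
\item[(c)] one of the $P_i$ is unital, and another has a constant of each colour.
\end{itemize}
\end{thm}

\begin{proof}
Case (a) is Proposition \ref{prop:subunital}. An open simplicial operad is open in
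each degree, so (b) follows from Theorem \ref{thm:free} and Lemma
\ref{lem:criteria}~(i). In case (c), the source of $\theta$ is unital by (O4), and
Corollary \ref{cor:unitalization} applies.
\end{proof}

Recall that the cofibrant dendroidal sets are called normal. A dendroidal set is open
if it has no dendrices indexed by trees with a vertex of arity $0$.

\begin{cor}\label{cor:dendroidal}
Let $X_1,\ldots,X_n$ be normal dendroidal sets whose associated $\infty$-operads
satisfy \textup{(a)}, \textup{(b)} or \textup{(c)}. There is a natural equivalence
$$X_1\lot\cdots\lot X_n\simeq\mathbf R\hnerf\big(W_!(X_1)\otimes\cdots\otimes W_!(X_n)\big)\, .$$
If $X$ and $Y$ are open and normal, then $W_!(X\otimes Y)$ and $W_!(X)\otimes W_!(Y)$
are naturally isomorphic in the homotopy category of simplicial operads.
\end{cor}

\begin{proof}
By \eqref{eq:CM}, the operad $W_!(X_i)$ is cofibrant and naturally equivalent to $X_i$
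in $\Op$. So the first assertion is the theorem. For the second, we need to know that
the dendroidal tensor product $X\otimes Y$ represents $X\lot Y$. On open dendroidal
sets it is a left Quillen bifunctor \cite{HHM}, so it induces a bifunctor on open
$\infty$-operads which preserves colimits in each variable. Open $\infty$-operads form
a localization of the presheaves on open trees \cite{CM2,HHM}, so such a bifunctor is
determined by its restriction to these trees. There it is by definition the nerve of
the Boardman--Vogt product, which agrees with $\lot$ by Theorem \ref{thm:free}.
\end{proof}

\begin{paragr}\label{par:flat}
Let $\cF_o\subset\soper$ be the full subcategory of retracts of those simplicial
operads which are, in each degree, a finite tensor product of free operads without
constants. Define $\cF_r$ in the same way, using operads of the form
$E_0\otimes F(S_1)\otimes\cdots\otimes F(S_n)$. The objects of $\cF_o$ are open, and
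those of $\cF_r$ are reduced. Both categories are symmetric monoidal under $\otimes$,
with units $\eta$ and $E_0$ respectively. We write $\mathcal W$ for the class of weak
equivalences.
\end{paragr}

\begin{thm}\label{thm:monoidal}
In $\cF_o$ and in $\cF_r$, the strict tensor product preserves weak equivalences. The
derived homotopy coherent nerve induces equivalences of symmetric monoidal
$\infty$-categories
$$\cF_o[\mathcal W^{-1}]\simeq\Op^{\mathit{open}}\quad\text{and}\quad
\cF_r[\mathcal W^{-1}]\simeq\Op^{\mathit{unital}}\, .$$
\end{thm}

\begin{proof}
We first show that $\theta(P,Q)$ is an equivalence when $P$ and $Q$ both lie in
$\cF_o$, or both in $\cF_r$. By Lemma \ref{lem:criteria}~(i), we may assume that
$P=P_1\otimes\cdots\otimes P_a$ and $Q=Q_1\otimes\cdots\otimes Q_b$ with free factors.
These are all open in the first case, while $P_1=Q_1=E_0$ in the second. As $\ell$ is
lax monoidal,
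$$\theta(P_1,\ldots,P_a,Q_1,\ldots,Q_b)\simeq
\theta(P,Q)\circ\big(\theta(P_1,\ldots,P_a)\lot\theta(Q_1,\ldots,Q_b)\big)\, .$$
The three maps other than $\theta(P,Q)$ are equivalences, by Theorem \ref{thm:free} or
Proposition \ref{prop:unitalization}. Hence so is $\theta(P,Q)$. The first assertion
follows, because $\ell$ preserves and detects weak equivalences. Since the units are
preserved as well, $\ell$ restricts to symmetric monoidal functors, and these descend
to the localizations \cite[Proposition 4.1.7.4]{HA}.

It remains to see that the underlying functors are equivalences. The open simplicial
operads, and the unital ones, form full subcategories of $\soper$ which are closed under
weak equivalences. By the description of mapping spaces in terms of zigzags of length
three \cite{DK}, their localizations are the corresponding full subcategories of $\Op$.
So it suffices to invert the inclusions of $\cF_o$ and $\cF_r$ into these categories, up
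to natural weak equivalences. Let $P^c\to P$ be a functorial cofibrant replacement. In
the open case, $P\mapsto P^c$ is such an inverse. If $P$ is unital, then
$E_0\otimes P^c$ lies in $\cF_r$, and $P^c\to E_0\otimes P^c$ is a weak equivalence by
Proposition \ref{prop:unitalization} and (O4). If $P$ is reduced, then $P^c\to P$ factors
naturally through this map. Thus $P\mapsto E_0\otimes P^c$ is the required inverse.
\end{proof}

The two examples below mark the limits of Theorem \ref{thm:main}.

\begin{exam}\label{ex:two}
Let $P=F(S)$ be free on one colour and two constants. The category $\cE(S)^2$ is a poset
with a least element, and the nerve of the complement of this element is a circle. A
Segal presheaf is one which is contractible on this complement. So a $P\lot P$-algebra is
a space under $S^1$, and the space of constants of $P\lot P$ is $S^1$. On the other hand,
$P\otimes P$ is reduced. No other choice of models helps: by Lemma \ref{lem:collapse}, the
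tensor product of any two simplicial operads weakly equivalent to $P$ is reduced. Thus
Theorem \ref{thm:monoidal} has no analogue for the whole of $\Op$.
\end{exam}

\begin{exam}\label{ex:three}
Let $P$ be free on three colours $a,b,c$, a constant of colour $a$, a constant of colour
$c$, and an operation $s:(a,b)\to c$. It is subunital. We show that $\theta(P,P,P)$ is not
an equivalence.

In the strict product $P^{\otimes3}$, there is no constant of colour $bbb$. There is
exactly one of every other colour: the generating constants of that colour agree by
interchange, and $s$ preserves them, again by interchange. Unary operations with source
$aaa$ exist only for targets in $\{a,c\}^3$. For a target with at most one letter $c$ there
is exactly one. The same is true for $cca$ and its permutations, as the two possible terms
are identified by an interchange which uses the constant of colour $bba$.

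Let $M$ be the Segal presheaf of the free $P\lot P\lot P$-algebra on one generator of colour
$aaa$. As $c$ is not an input colour, the space $M(ccc)$ occurs in no Segal condition. By
freeness, it is therefore the colimit of the spaces $M(e)$ over the non-identity arrows
$ccc\to e$. Grade $M$ by the number $k$ in (O3), adding the degrees of the entries of an array.

Suppose that $\theta$ is an equivalence. Then $M$ is discrete in degrees $0$ and $1$, where it
is given by the strict operations. The degree $1$ part of the colimit is then a complex with
one simplex of dimension $d-1$ for each cell of dimension $d\geq1$ and degree $1$ whose value
has colour $ccc$. Such a cell has the generator $s$ in a non-empty set $I$ of directions; one
of its entries is a unary operation and the others are constants. By the computation above,
there is exactly one such cell for each $I\neq\{1,2,3\}$. There is none for $I=\{1,2,3\}$, which
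would need an entry of colour $bbb$. So the degree $1$ part of $M(ccc)$ is the boundary of a
triangle, which is not discrete. This is a contradiction.
\end{exam}

\section{Operads with one colour}\label{sec:6}

For coloured operads, we do not claim that the conditions of Theorem \ref{thm:main} are
necessary. With one colour, the results above cover every case.

\begin{cor}\label{cor:classical}
Let $P_1,\ldots,P_n$ be cofibrant simplicial operads with one colour. There is a natural
equivalence
$$P_1\otimes\cdots\otimes P_n\simeq
\begin{cases}
P_1\lot\cdots\lot P_n&\text{if at most one $P_i$ has constants,}\\
E_0\lot P_1\lot\cdots\lot P_n&\text{otherwise.}
\end{cases}$$
The map $\theta$ is an equivalence if and only if at most one factor has constants or
$P_1\lot\cdots\lot P_n$ is unital.
\end{cor}

\begin{proof}
An operad with one colour is either open or has a constant of each colour. Apply Theorem
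\ref{thm:main}~(b) and Corollary \ref{cor:unitalization}.
\end{proof}

\begin{paragr}
Fiedorowicz and Vogt work with reduced operads, for which there is a different notion of
cofibrancy; the relation between the two homotopy theories is studied in \cite{FTW}. A reduced
simplicial operad with one colour is \emph{cofibrant as a reduced operad} if maps out of it lift
along every map of such operads which is a trivial fibration in each arity. By the small object
argument, it is then a retract of a simplicial operad which has the form $E_0\otimes F(S)$ in each
degree. So it belongs to $\cF_r$, and Theorem \ref{thm:monoidal} gives the following.
\end{paragr}

\begin{cor}\label{cor:reduced}
If $P_1,\ldots,P_n$ are cofibrant as reduced operads, then
$\theta:P_1\lot\cdots\lot P_n\to P_1\otimes\cdots\otimes P_n$ is an equivalence.
\end{cor}

\begin{rem}
For a fibrant simplicial operad $P$, the maps $P_m\to P^{\Delta[m]}\leftarrow P$ of \ref{par:fixed}
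also give a map from $\ell(P)$ to Lurie's operadic nerve of $P$. It is essentially surjective and an
equivalence on spaces of operations, hence an equivalence. We may therefore combine Corollary
\ref{cor:reduced} with Lurie's theorem that $E_k\lot E_l\simeq E_{k+l}$ \cite[Theorem 5.1.2.2]{HA}.
We find that if each $P_i$ is an $E_{k_i}$-operad and is cofibrant as a reduced operad, then
$P_1\otimes\cdots\otimes P_n$ is an $E_{k_1+\cdots+k_n}$-operad. The case $n=2$ is the simplicial form
of the additivity theorem of \cite{FV}.
\end{rem}

\end{document}
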